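\documentclass[11pt]{article}
\usepackage{amssymb,mathtools,amsthm}
\usepackage{enumerate,parskip,geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{realsone}{Theorem \ref{reals}, clause (1)}
\newtheorem*{realstwo}{Theorem \ref{reals}, clause (2), for nondecreasing $h$}
\numberwithin{equation}{section}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\restr}{\upharpoonright}
\newcommand{\bigo}[1]{\mathbf{O}(#1)}
\newcommand{\ce}{c.e.\ }

\title{Kraft's inequality and the oracle use\\ in computations from Chaitin's Omega}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barmpalias, Fang and Lewis-Pye proved that, for computable $h$ with $h(n)-n$
nondecreasing, Chaitin's $\Omega$ computes every \ce real with use $h$ exactly when
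$\sum_n 2^{n-h(n)}$ converges. The hard part of their theorem says that when the series
diverges, there are two \ce reals which no \ce real computes with use $h+\bigo{1}$.
We derive this from one application of Kraft's inequality, with no game, induction or
priority argument. The proof also gives more: no oracle of any kind computes both
reals within this bound, and the monotonicity hypothesis can be dropped.
\end{abstract}

\section{Introduction}
The halting probability $\Omega_U=\sum_{U(\sigma)\downarrow}2^{-|\sigma|}$ of a universal
prefix-free machine $U$ is called an \emph{$\Omega$-number}. It is a \emph{\ce real},
meaning the limit of a computable nondecreasing sequence of rationals, and it computes
all other \ce reals. Barmpalias, Fang and Lewis-Pye \cite{BFL} determined how many
digits of $\Omega$ these computations require. Their upper bound takes a few lines,
but their matching lower bound rests on a long analysis of carries in binary addition.
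The purpose of this note is to replace that analysis by a short counting argument.

\subsection{The main result, in context}
We number the binary digits of a real in $[0,1]$ by $1,2,3,\dots$, and write
$X\restr_n$ for the first $n$ digits of $X$. A set is identified with the sequence
that has 1s at the positions belonging to it. Oracle use is measured as in \cite{BFL}.

\begin{defi}[Use]
We say that $X$ computes $\alpha$ with use $h$ if some machine produces
$\alpha\restr_n$ from $n$ and $X\restr_{h(n)}$, for every $n$.
\end{defi}

\begin{thm}[Computing \ce reals]\label{reals}
Let $h:\Nat\to\Nat$ be computable.
\begin{enumerate}[(1)]
\item If $\sum_n 2^{n-h(n)}<\infty$, then every $\Omega$-number computes every
\ce real with use $h$.
\item If $\sum_n 2^{n-h(n)}=\infty$, then there are \ce reals $\alpha,\beta$ such that
no real, \ce or not, computes both with use $h+\bigo{1}$. In particular, no
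$\Omega$-number computes all \ce reals with use $h+\bigo{1}$.
\end{enumerate}
\end{thm}

This contains the main theorem of \cite{BFL} (Theorem 1.2 there), in which clause (2)
is proved for \ce oracles and under the assumption that $h(n)-n$ is nondecreasing.

The same method handles the companion result on \ce sets \cite[Theorem 1.3]{BFL}.
A \ce set is \emph{linearly complete} if it computes each \ce set with use $\bigo{n}$.

\begin{thm}[Computing \ce sets]\label{sets}
Let $g:\Nat\to\Nat$ be computable and nondecreasing.
\begin{enumerate}[(1)]
\item If $\sum_n 2^{-g(n)}<\infty$, then every $\Omega$-number computes every
\ce set with use $g$.
\item If $\sum_n 2^{-g(n)}=\infty$, then no real computes a linearly complete
\ce set with use $g$.
\end{enumerate}
\end{thm}

For \ce sets and arbitrary oracles, this convergence criterion goes back to Kobayashi;
see Barmpalias and Downey \cite{BD}. The proof of Theorem \ref{reals} does not depend
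on Theorem \ref{sets}.

\subsection{Earlier proofs and the present one}
For $h(n)=n$ and \ce oracles, clause (2) of Theorem \ref{reals} is due to Yu and Ding
\cite{YD}, whose proof was simplified by Barmpalias and Lewis \cite{BL}. The method is
to increase $\alpha$ and $\beta$ alternately by a small amount, so that the
approximation to a \ce oracle computing both is pushed above $1$. In \cite{BFL} this
is carried out for general $h$. One shows that a `least effort' strategy is optimal
for the oracle, splits $h(n)-n$ into intervals of constancy, and estimates the growth
of the oracle by a double induction on truncated sums. The theorem was revisited in
Fang's dissertation \cite{Fang} and by Fang and Merkle \cite{FM}, who give a
streamlined proof, again for \ce oracles and nondecreasing $h(n)-n$. We have not been
able to consult the full texts of these two works, so our detailed comparison is with
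\cite{BFL}. We know of no earlier statement of clause (2) for arbitrary oracles.

We keep the idea of Yu and Ding that $\alpha$ and $\beta$ run as two counters in a
block of digits. The difference is that we never follow the movement of the oracle.
When $\alpha$ is one step ahead of $\beta$, the two counters read
\[
\sigma\,1\,0\cdots0\qquad\text{and}\qquad\sigma\,0\,1\cdots1
\]
for some string $\sigma$, and every sufficiently short $\sigma$ occurs in this way.
An oracle that computes both counters recognises $\sigma$ as soon as its two outputs
disagree. So the oracle segments used form a \emph{prefix-free} code for the strings
$\sigma$. If the series diverges, Kraft's inequality leaves some $\sigma$ without a
code, and we stop the counters there.

The proofs of the two upper bounds are essentially those of \cite{BFL}. They are
included to make the note self-contained.

\subsection{Preliminaries}\label{prelim}
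We write $\rho\preceq\tau$ if $\rho$ is a prefix of $\tau$. Three standard facts are
needed; see \cite{DH}.
\begin{itemize}
\item \emph{Kraft's inequality.} If the binary strings $\tau_i$ are pairwise
incomparable under $\preceq$, then $\sum_i 2^{-|\tau_i|}\leq 1$. (The sets of reals
extending them are disjoint.)
\item \emph{Chaitin's theorem} \cite{Chaitin}. Every $\Omega$-number is a
Martin-L\"of random \ce real.
\item \emph{Solovay's test.} If $X$ is Martin-L\"of random and $(S_n)$ are uniformly
\ce sets of strings with $\sum_n\sum_{\tau\in S_n}2^{-|\tau|}<\infty$, then only
finitely many $S_n$ contain a prefix of $X$.
\end{itemize}
The last two are used only for the upper bounds. If $(\alpha_s)$ is a nondecreasing
sequence in $[0,1)$ with irrational limit $\alpha$, then $\alpha_s\restr_n$ is
lexicographically nondecreasing in $s$ and eventually equals $\alpha\restr_n$.

For a Turing functional $\Phi$ and a string $\tau$, let $\Phi^\tau$ be the sequence of
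consecutive digits that $\Phi$ outputs when it may query only $\tau$. The relation
$\rho\preceq\Phi^\tau$ is c.e., uniformly in $\Phi$, and it persists when $\tau$ is
extended. If $X$ computes $\alpha$ with computable nondecreasing use $f$, then there
is a functional $\Phi$ with
\begin{equation}\label{functional}
\alpha\restr_n\ \preceq\ \Phi^{X\restr_{f(n)}}\qquad\text{for all $n$.}
\end{equation}
Indeed, let $\Phi$ obtain its $m$th digit by running the given machine on $m$ and the
first $f(m)$ digits of the oracle.

\section{Omega and the \ce reals}

\subsection{Proof of Theorem \ref{reals}, clause (1)}\label{upper}
\begin{realsone}
If $h$ is computable and $\sum_n 2^{n-h(n)}<\infty$, then every $\Omega$-number
computes every \ce real with use $h$.
\end{realsone}

Let $\Omega$ be an $\Omega$-number and $\alpha$ a \ce real. Rationals are computable,
so we may assume that $\alpha$ is irrational. Take computable nondecreasing rational
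approximations $(\Omega_s)$, $(\alpha_s)$ in $[0,1)$, and put
\[
S_n=\{\Omega_t\restr_{h(n)}\ :\ t>0\text{ and }\alpha_t\restr_n\neq\alpha_{t-1}\restr_n\}.
\]
The string $\alpha_t\restr_n$ changes fewer than $2^n$ times, so
$\sum_{\tau\in S_n}2^{-|\tau|}\leq 2^{n-h(n)}$. By Solovay's test,
$\Omega\restr_{h(n)}\notin S_n$ for all but finitely many $n$.

Given such an $n$ and $\Omega\restr_{h(n)}$, find $s$ with
$\Omega_s\restr_{h(n)}=\Omega\restr_{h(n)}$ and output $\alpha_s\restr_n$. For every
$t>s$ we have $\Omega_t\restr_{h(n)}=\Omega\restr_{h(n)}\notin S_n$, so
$\alpha_t\restr_n=\alpha_{t-1}\restr_n$. Hence the output is $\alpha\restr_n$.
The finitely many remaining $n$ are handled by a table. \qed

\subsection{Proof of Theorem \ref{reals}, clause (2)}\label{lower}
We first treat nondecreasing $h$, which already covers every function allowed in
\cite{BFL}.

\begin{realstwo}
If $h$ is computable and nondecreasing and $\sum_n 2^{n-h(n)}=\infty$, then there are
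\ce reals $\alpha,\beta$ such that no real computes both with use $h+\bigo{1}$.
\end{realstwo}

Let $(\Phi_e,\Psi_e)_{e\geq1}$ be an effective list of the pairs of Turing
functionals, in which each pair occurs infinitely often. As the series diverges, we
can compute $0=a_1<a_2<\cdots$ such that
\begin{equation}\label{blocks}
\sum_{a_e<n\leq a_{e+1}}2^{n-h(n)}>2^{a_e+e+1}\qquad\text{for all $e$.}
\end{equation}
The positions in $(a_e,a_{e+1}]$ form \emph{block $e$}, which has length
$\ell_e=a_{e+1}-a_e$. Let $\sigma$ be a string of length less than $\ell_e$ and let
$n=a_e+|\sigma|+1$. A string $\tau$ is an \emph{$e$-code for $\sigma$} if
$|\tau|=h(n)+e$ and, after their first $a_e$ digits,
\[
\Phi_e^\tau\text{ continues with }\sigma1
\qquad\text{and}\qquad
\Psi_e^\tau\text{ continues with }\sigma0.
\]

\begin{lem}[Counting]\label{count}
For each $e$, some string of length less than $\ell_e$ has no $e$-code.
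\end{lem}
\begin{proof}
Suppose that $\tau\preceq\tau'$ are $e$-codes for $\sigma$ and $\sigma'$. Delete the
first $a_e$ digits of $\Phi_e^{\tau'}$ and $\Psi_e^{\tau'}$. Each of $\sigma$ and
$\sigma'$ is the longest common prefix of what remains, so $\sigma=\sigma'$. Thus
$e$-codes for distinct strings are incomparable.

For $n$ in block $e$ there are $2^{n-a_e-1}$ strings of length $n-a_e-1$, and their
$e$-codes have length $h(n)+e$. If all these strings had $e$-codes, then choosing one
code for each and applying Kraft's inequality would give
\[
\sum_{a_e<n\leq a_{e+1}}2^{n-a_e-1}\cdot2^{-h(n)-e}\leq1,
\]
contrary to \eqref{blocks}.
\end{proof}

\paragraph{The two reals.}
For $0<j<2^{\ell_e}$, the $\ell_e$-digit binary representations of $j$ and $j-1$ are
\[
\sigma_{e,j}\,1\,0\cdots0\qquad\text{and}\qquad\sigma_{e,j}\,0\,1\cdots1,
\]
where $\sigma_{e,j}$ is the part of $j$ before its last 1. Every string of length less
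than $\ell_e$ has the form $\sigma_{e,j}$. So by Lemma \ref{count} there is a least $j$
such that $\sigma_{e,j}$ has no $e$-code; call it $j_e$. Write $j_e$ in block $e$ of
$\alpha$, and $j_e-1$ in block $e$ of $\beta$:
\[
\alpha=\sum_e j_e\cdot2^{-a_{e+1}},\qquad\qquad
\beta=\sum_e(j_e-1)\cdot2^{-a_{e+1}}.
\]

\paragraph{Verification.}
Having an $e$-code is a \ce property, uniformly in $e$. Let $j_e[s]$ be the least $j$
such that no $e$-code for $\sigma_{e,j}$ has appeared by stage $s$. This is computable,
nondecreasing in $s$, and eventually equal to $j_e$. Replacing $j_e$ by $j_e[s]$ in
the two sums, and summing over $e\leq s$, shows that $\alpha$ and $\beta$ are \ce reals.

Suppose that some $X$ computes both with use $h+c$. By \eqref{functional} there is
$e\geq c$ such that
\[
\alpha\restr_n\ \preceq\ \Phi_e^{X\restr_{h(n)+e}}\qquad\text{and}\qquad
\beta\restr_n\ \preceq\ \Psi_e^{X\restr_{h(n)+e}}\qquad\text{for all $n$.}
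\]
Let $\sigma=\sigma_{e,j_e}$ and $n=a_e+|\sigma|+1$. Block $e$ of $\alpha$ begins with
$\sigma1$, and block $e$ of $\beta$ begins with $\sigma0$. So $X\restr_{h(n)+e}$ is an
$e$-code for $\sigma$, contradicting the choice of $j_e$.\footnote{The binary
expansions of $\alpha$ and $\beta$ are unambiguous. The difference
$\alpha-\beta=\sum_e2^{-a_{e+1}}$ is computable, so if either real were rational, both
of the sequences we wrote down would be computable. We have just shown that this is
not so.} \qed

\subsection{Clause (2) without monotonicity}
Now let $h$ be any computable function with $\sum_n2^{n-h(n)}=\infty$, and put
\[
h^*(n)=\min_{m\geq n}\,\max\{h(m),m\}.
\]
Then $h^*$ is nondecreasing, and it is computable because the minimum is attained at
some $m\leq\max\{h(n),n\}$. Also $2^{n-h^*(n)}\geq\min\{2^{n-h(n)},1\}$, so
$\sum_n2^{n-h^*(n)}=\infty$.

A real that computes $\alpha$ with use $h+c$ also computes it with use $h^*+c$: given
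$n$, find $m\geq n$ with $h(m)\leq h^*(n)$, compute $\alpha\restr_m$, and truncate.
So the two reals that Section \ref{lower} provides for $h^*$ also work for $h$.
This completes the proof of Theorem \ref{reals}. \qed

\section{Omega and the \ce sets}

\subsection{Proof of Theorem \ref{sets}, clause (1)}
Let $(A_s)$ be a computable enumeration of $A$. Put $S_n=\{\Omega_t\restr_{g(n)}\}$ if
$n$ enters $A$ at stage $t$, and $S_n=\emptyset$ if $n\notin A$. By Solovay's test,
$\Omega\restr_{g(n)}\notin S_n$ for all but finitely many $n$. As in Section
\ref{upper}, such an $n$ cannot enter $A$ after a stage $s$ with
$\Omega_s\restr_{g(n)}=\Omega\restr_{g(n)}$. So $\Omega\restr_{g(n)}$ decides whether
$n\in A$, uniformly in $n$. This much holds for any computable $g$ with convergent
series. Since $g$ is nondecreasing, $\Omega\restr_{g(n)}$ yields all of $A\restr_n$. \qed

\subsection{Proof of Theorem \ref{sets}, clause (2)}
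A real that computes a linearly complete set with use $g$ computes each \ce set with
use $n\mapsto g(cn)$, for some $c\geq1$. We define a \ce set $W$ which no real computes
with such a use.

Let $(\Phi_e)_{e\geq1}$ be an effective list of the Turing functionals, in which each
occurs infinitely often. As $g$ is nondecreasing,
$e\sum_{n\geq1}2^{-g(en)}\geq\sum_{m\geq e}2^{-g(m)}=\infty$. So we can compute
$0=a_1<a_2<\cdots$ with
\[
\sum_{a_e<n\leq a_{e+1}}2^{-g(en)}>1\qquad\text{for all $e$.}
\]
For $n\in(a_e,a_{e+1}]$, call $\tau$ a \emph{code for $n$} if $|\tau|=g(en)$ and,
after its first $a_e$ digits, $\Phi_e^\tau$ continues with $1^{n-a_e-1}0$. Codes for
distinct numbers in one block are incomparable. By Kraft's inequality, there is a
least $n_e\in(a_e,a_{e+1}]$ without a code.

Let $W=\{m : a_e<m<n_e\text{ for some }e\}$. This set is c.e., since a number
$m\in(a_e,a_{e+1}]$ belongs to it exactly when every number in $(a_e,m]$ has a code.
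Suppose that $X$ computes $W$ with use $n\mapsto g(cn)$. By \eqref{functional} there
is $e\geq c$ with $W\restr_n\preceq\Phi_e^{X\restr_{g(en)}}$ for all $n$. Then
$X\restr_{g(en_e)}$ is a code for $n_e$, a contradiction. \qed

\section{Conclusion}
In both lower bounds, the series that governs the oracle use is a Kraft sum. For a
\ce set, the relevant prefix-free family consists of the strings $1^k0$, one of each
length. For two \ce reals it consists of the pairs $(\sigma1,\sigma0)$, of which there
are $2^{n-1}$ of length $n$. This accounts for the factor $2^n$ that separates the two
criteria. Neither argument uses any property of the oracle, so among computable bounds
on the use, no oracle does better than $\Omega$ at computing all \ce reals.

It was also conjectured in \cite{BFL} that, when $h(n)-n$ is nondecreasing and the
series diverges, a single \ce real fails to be computed with use $h$ by any
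$\Omega$-number. This is proved in \cite{FM}, and we have not reproved it. It would be
interesting to know whether it too follows from a counting argument.

\end{document}
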